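# Superdiffusion of solitons in anharmonic chains with power-law interactions of arbitrary exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solitons on damped anharmonic chains in a heat bath move superdiffusively. For a coupling that decays with the power $s=4$ of the distance, a collective-variable ansatz has predicted a position variance proportional to $t^{3/2}$. We determine the small-noise variance of wide, adiabatically damped solitons for every $s>3$. The result is proved for the discrete chain, with no ansatz and with all radiation retained. For $s>7/2$ we obtain the $t^{3/2}$ law with its exact constant, which diverges as $s\to7/2$. For $7/2<s<4$ the damping constant may be held fixed. For $s\le7/2$ we treat weak coupling and find that the law fails. At $s=7/2$ it is replaced by $t^3$, and for $s<7/2$ the soliton reaches the end of its stable branch in finite time with bounded variance. The diffusion constants of sech² and Lorentzian solitons have the ratio $2.185\ldots$, which corrects the earlier estimate of about $\pi$.

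## I. Introduction

Supersonic pulses are among the simplest carriers of energy in anharmonic lattices, and they have long been discussed as a transport mechanism in molecular chains. Such chains are in contact with an environment, and their units often interact through slowly decaying forces. A heat bath makes the amplitude of a pulse fluctuate. Since the velocity depends on the amplitude, the position spreads faster than diffusively.

This effect was studied by Arévalo et al. for nearest-neighbour forces [3], and by Brunhuber, Mertens and Gaididei for Kac–Baker [2] and power-law couplings [1]. Reference [1] is the closest earlier work. It treats $s=4$, where the continuum soliton is a Lorentzian, and derives the $t^{3/2}$ law from a trial function with radiation neglected. It leaves the other exponents open and singles out $s<7/2$, where an energy gap separates solitons from phonons [4].

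Rigorous work has since addressed neighbouring questions. For undamped power-law lattices there are results on the existence of solitary waves [5] and on the Benjamin–Ono approximation over its natural time scale [6]. For the stochastic Korteweg–de Vries (KdV) equation there are modulation theorems [7–9]. Those which allow large changes of amplitude [8] or resolve the position over long times [9] use exponentially weighted spaces, which are unsuited to algebraic tails. To our knowledge, no variance law has been proved for a damped power-law chain, and none has been derived for algebraic solitons with $s\ne4$.

We prove such a law here. We use several known ideas: the balance equation for a damped soliton [10], its trailing shelf [11], the coercivity of the constrained energy [13], Kato's local smoothing [14], and the weak-convergence approach to adiabatic limits [15]. The theorem is stated in Sec. III, proved in Secs. IV and V and the appendices, and evaluated in Sec. VI.

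## II. The Model

We use the infinite chain of [1], with nearest-neighbour potential $r^2/2-r^3/3$, harmonic coupling $J/|n-n'|^s$ and hydrodynamic damping $\nu$. Let $q_n$ be the compression of bond $n$ and $p_n$ the particle velocity, so that $\dot q_n=p_n-p_{n+1}$. Then

$$\ddot q=\Delta\big(\mathcal Cq+q^2+\nu\dot q+\sqrt{2\nu T}\,\xi\big).\tag{1}$$

Here $\Delta$ is the second difference. The $\xi_n$ are independent white noises which enter as stresses, in accordance with the fluctuation-dissipation theorem. The operator $\mathcal C$ has the symbol $\omega^2/\tilde k^2$, where

$$\tilde k=2\sin\frac k2,\qquad \omega^2=\tilde k^2+2J\sum_{j\ge1}\frac{1-\cos jk}{j^s}.$$

The sound velocity is given by $c^2=1+J\zeta(s-2)$. The expansion of the polylogarithm, which may be differentiated termwise, yields

$$\frac{\omega^2}{k^2}=c^2-J_s|k|^{s-3}-\frac{1+J\zeta(s-4)}{12}k^2+O(k^4),\qquad J_s=\frac{\pi J}{\Gamma(s)\cos(\pi s/2)}.\tag{2}$$

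For odd integers $s$ the singular term carries a logarithm. At $s=5$ the leading correction to $c^2$ is $(J/12)k^2\ln|k|$.

We consider pulses of width $1/\varepsilon$ and height of order $h$. With $\alpha=\min(s-3,2)$, the table defines $h$, the limiting dispersion $m(k)$ and the size $\rho$ of the lattice corrections.

| Chain | $h$ | $m(k)$ | $\rho$ |
|---|---|---|---|
| $7/2<s<5$, fixed $J>0$ | $J_s\varepsilon^\alpha$ | $\lvert k\rvert^\alpha$ | $\varepsilon^\alpha+\varepsilon^{2-\alpha}$ |
| $s=5$, fixed $J>0$ | $J\varepsilon^2\lvert\ln\varepsilon\rvert/12$ | $k^2$ | $1/\lvert\ln\varepsilon\rvert$ |
| $s>5$, fixed $J\ge0$ | $(1+J\zeta(s-4))\varepsilon^2/12$ | $k^2$ | $\varepsilon+\varepsilon^{s-5}$ |
| $3<s\le7/2$, $J_s=\varepsilon^{2-\alpha}/12$ | $\varepsilon^2/12$ | $\lvert k\rvert^\alpha+k^2$ | $\varepsilon$ |

In the last row the coupling is weak, so that the stable solitons are wide.

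The ratio of the damping rate to the internal frequency of the soliton is $\delta=c\nu\varepsilon/h$. All limits are taken in the regime

$$\varepsilon\to0,\qquad \delta\to0,\qquad \rho/\delta\to0,\qquad 0<\nu\le\tfrac12 .\tag{3}$$

For $7/2<s<4$ this holds for *every fixed* $\nu\le1/2$. For $s=4$ it means $\varepsilon\ll\nu\ll1$. For $s\ge6$ and in the last row it means $\varepsilon^2\ll\nu\ll\varepsilon$.

## III. Collective Variables

Let $M$ be the operator with symbol $m$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\mathbb R)$. We consider a smooth family of even solutions $Q=Q_\mu\in\bigcap_jH^j$ of

$$(M+\mu)Q=Q^2,\qquad\mu>0,$$

and put

$$L=M+\mu-2Q,\qquad N(\mu)=\tfrac12\int Q^2,\qquad I(\mu)=\int Q'^2 .$$

We call the family a *stable branch* if $L$ has exactly one negative eigenvalue, its kernel is spanned by $Q'$, and $N_\mu=dN/d\mu>0$. Such branches exist in every row of the table (Sec. VI). On a stable branch one has [13]

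$$\langle Lf,f\rangle\ge c_0\langle(1+M)f,f\rangle-C\langle f,Q\rangle^2-C\langle f,Q'\rangle^2\tag{4}$$

with positive constants $c_0$ and $C$.

The first collective variable, $\mu$, evolves in the slow time $\tau=\nu\varepsilon^2t/2$ according to

$$N_\mu\frac{d\mu}{d\tau}=-I,\qquad\mu(0)=\mu_0.\tag{5}$$

The second is the position $X$. We define it as the root, near the pulse, of $\sum_nq_nQ'_{\mu(\tau)}(\varepsilon(n-X))=0$. As in [1], $\operatorname{Var}X$ denotes the variance of the term of order $\sqrt T$ in $X$. It is thus determined by the linearization of (1) about the noiseless solution.

**Theorem.** *Let the solution of (5) lie on a stable branch for $0\le\tau\le\tau_1$. Start the chain from $q_n=hQ_{\mu_0}(\varepsilon n)$ and $p_n=chQ_{\mu_0}(\varepsilon(n-\frac12))$. In the limit (3), the noiseless solution satisfies*

$$\varepsilon\sum_n\big[q_n/h-Q_{\mu(\tau)}(\varepsilon(n-X))\big]^2\to0$$

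*uniformly for $\tau\le\tau_1$. For each such $\tau$,*

$$\operatorname{Var}X=\frac{T}{c^4\nu^2\varepsilon^3}\big[\mathcal V(\tau)+o(1)\big],\qquad \mathcal V(\tau)=\int_0^\tau\frac{[\mu(\tau')-\mu(\tau)]^2}{I(\mu(\tau'))}\,d\tau'.\tag{6}$$

## IV. Langevin system

We first rewrite (1) exactly. In Secs. IV and V and in the appendices, $t$ denotes the physical time multiplied by $h\varepsilon/2c$. Thus $\tau=\delta t$, and $Q$ means $Q_{\mu(\delta t)}$.

A sequence is identified with its interpolation in $x=\varepsilon n$ that is band-limited to the zone $|k|\le\pi/\varepsilon$. The operator $\Pi$ samples a function on the lattice and interpolates it. Put $q=hu$ and $\Omega=2c^2/h$, and let $\tilde\omega=\operatorname{sgn}(k)(\omega^2-\nu^2\tilde k^4/4)^{1/2}$. Diagonalizing the linear part of (1) gives $u=u_++u_-$ with

$$\partial_tu_\pm=\mp\partial\big[(\Omega-M_\varepsilon)u_\pm+G(\Pi u^2+\sigma)\big]+\delta\nabla^2u_\pm .\tag{7}$$

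The operators $M_\varepsilon$, $G$ and $\nabla$ have the symbols

$$m_\varepsilon=\Omega\Big(1-\frac{\tilde\omega}{c\varepsilon k}\Big),\qquad G=\frac{c\tilde k^2}{\varepsilon k\tilde\omega},\qquad\nabla=\frac{i\tilde k}{\varepsilon},$$

where $\tilde k$ and $\tilde\omega$ are evaluated at $\varepsilon k$. We set them to zero outside the zone. The stress $\sigma$ is band-limited white noise of strength $\nu T\varepsilon^2/(ch^3)$.

Let $\Lambda$ have the symbol $\ell=\langle k\rangle^{d/2}$, where $d$ is the order of $m$ and $\langle k\rangle=(1+k^2)^{1/2}$. For $s=5$ we take instead $\ell^2=1+k^2\ln(2+1/(\varepsilon|k|))/|\ln\varepsilon|$. Our norms are

$$\|f\|=\|\Lambda f\|_2,\qquad\|f\|_*=\|f\|+\|\partial f\|.$$

The constants in $\lesssim$ and $O(\cdot)$ do not depend on $\varepsilon$ or $\nu$. From (2) and the table, we have on the zone

$$0\le m_\varepsilon\le\Omega,\quad1+m_\varepsilon\asymp\ell^2,\quad|m_\varepsilon-m|\lesssim\rho\langle k\rangle^4,\quad|G-1|\lesssim\min(1,\rho\langle k\rangle).$$

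Moreover $\varepsilon+\Omega^{-1}\lesssim\rho\lesssim\Omega\varepsilon$.

The weight $\ell$ is uniformly Lipschitz, increases with $|k|$, and obeys $\ell(k+k')\lesssim\ell(k)\ell(k')$. Therefore

$$\|fg\|\lesssim\|f\|\|g\|_*,\qquad\|gf\|\lesssim(\|g\|_\infty+\|g'\|_{H^1})\|f\|,\qquad\|(G\Pi-1)f\|\lesssim\rho\|f\|_* .\tag{8}$$

These bounds follow, in turn, from Young's inequality, from commuting $\Lambda$ with $g$, and from the Cauchy–Schwarz inequality over the aliased wave numbers. On products of two band-limited functions $\Pi$ is bounded, since it only folds wave numbers inward once.

We need two estimates, which are proved in the appendices. The first describes the noiseless motion.

**Proposition 1.** *For $\sigma=0$ and $t\le\tau_1/\delta$ there are a frame of velocity $\Omega+\mu+O(\delta)$ and a function $U$ such that, in this frame and for every $j$,*

$$\|U-Q\|_\infty+\|\partial(U-Q)\|_{H^j}\lesssim\delta,\qquad\|U-Q\|_2\to0,\tag{9}$$

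$$\|u_+-U\|+\|u_-\|\lesssim\rho,\qquad\int_0^{\tau_1}\big(\|u_+-U\|_*^2+\|u_-\|_*^2\big)d\tau\lesssim\rho^2.\tag{10}$$

This gives the first assertion of the theorem. We call the comoving coordinate $y$. By (8) and (9), band-limited functions $u$ and $f$ satisfy

$$\|G\Pi(uf)-Qf\|\lesssim\delta\|f\|+(\rho+\|u-U\|)\|f\|_* .\tag{11}$$

Write $z=(z_+,z_-)$, $\bar z=z_++z_-$ and $L_\varepsilon=M_\varepsilon+\mu-2Q$. By (10) and (11), the linearization of (7) is the case $e=\kappa=0$ of

$$\begin{aligned}\partial_tz_+&=\partial(L_\varepsilon z_+-2Qz_-)+\delta\nabla^2z_++\partial F_++e_++\kappa(t)Q',\\ \partial_tz_-&=\partial\big((2\Omega+\mu-M_\varepsilon)z_-+2Q\bar z\big)+\delta\nabla^2z_-+\partial F_-+e_-,\end{aligned}\tag{12}$$

where

$$\|F\|\le C\delta\|z\|+o(\delta)\|z\|_* .\tag{13}$$

**Proposition 2.** *Let $\mu(t)$ stay in a compact part of a stable branch, with $|\dot\mu|\lesssim\delta$, and put $w=1/\langle y\rangle$. There is a time-dependent quadratic form $W$ with*

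$$c_0\|z\|^2-C\min\{\langle z_+,Q'\rangle^2,\langle\bar z,Q'\rangle^2\}\le W\le C\|z\|^2\tag{14}$$

*such that every band-limited solution of (12) and (13) satisfies*

$$\dot W+c_0\delta\|z\|_*^2+\delta^{-1}\|w\Lambda z_-\|_2^2\lesssim\delta\|z\|^2+(\|e\|+\rho|\kappa|)\|z\|.\tag{15}$$

The growth rate in (15) is $O(\delta)$. Perturbations can therefore be followed while the amplitude changes by any fixed factor.

## V. Small-noise expansion

We prove (6) at $t_1=\tau_1/\delta$, which suffices. By the definition of $X$, a variation $z$ shifts $\varepsilon X$ by $\langle\chi,\bar z(t_1)\rangle$. Here $\chi$ is band-limited and equals $-Q'/I+o(1)$ in every $H^j$.

An impulsive stress $f$ at time $t_0$ creates the variation $z(t_0)=(-\partial Gf,\partial Gf)$. Denote the resulting shift of $\varepsilon X(t_1)$ by $\langle\psi(t_0),f\rangle$. The Itô isometry gives the exact formula

$$\operatorname{Var}X=\frac{\nu T}{ch^3}\int_0^{t_1}\|\psi\|_2^2\,dt_0=\frac T{c^4\nu^2\varepsilon^3}\int_0^{\tau_1}\delta^2\|\psi\|_2^2\,d\tau_0 .\tag{16}$$

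It remains to find the limit of the product $\delta\psi$.

**The translation mode.** Let $Z=\Omega^{-1}\partial_t(u_+,u_-)$, with the derivative taken in the laboratory frame. This is an exact solution of the linearized equations. From (7), (8) and (10),

$$Z=(-\partial U,0)+\partial Y,\qquad\|Y\|\lesssim\rho,\qquad\int\|\partial Y\|^2d\tau\lesssim\rho^2 .\tag{17}$$

Indeed, the multipliers $M_\varepsilon/\Omega$ and $\delta\nabla^2/(\Omega\partial)$ are bounded, and they map $U$ to $O(\rho)$. For the quadratic term we use $\|u-U\|_*\lesssim\rho/\varepsilon\lesssim\Omega$.

Put $b(t)=1+\|\partial Y(t)\|$. Then $b\to1$ in $L^2(d\tau)$, and along a subsequence also for almost every $\tau$. It is enough to argue along subsequences.

Take a band-limited $f$ with $\|f\|_{H^2}\le1$. Write $z=A(t)Z+\tilde z$ with $\langle\tilde z_+,Q'\rangle=0$. Then $|A(t_0)|\lesssim1$ and $\|\tilde z(t_0)\|\lesssim b(t_0)$. Differentiating the constraint and moving all derivatives onto $Q'$ gives $|\dot A|\lesssim\|\tilde z\|$.

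The equation for $\tilde z$ contains the extra force $-\dot AZ$. By (9) and (17) it has the form (12), (13), with $\kappa=\dot A$ and $\|e\|\lesssim\delta\|\tilde z\|$. Proposition 2 and Gronwall's inequality yield

$$\sup_t\|\tilde z\|^2+\int\big(\|\tilde z\|_*^2+\delta^{-2}\|w\Lambda\tilde z_-\|_2^2\big)d\tau\lesssim b(t_0)^2 .\tag{18}$$

Since $\langle\chi,\bar Z\rangle\to1$, we obtain

$$\delta\langle\psi(t_0),f\rangle=\int_{\tau_0}^{\tau_1}\dot A\,d\tau+o(1)\,b(t_0),\qquad\|\delta\psi(t_0)\|_{H^{-2}}\lesssim b(t_0).\tag{19}$$

**The slow response.** Fix $\tau_0$ with $b\to1$, and let $f$ be any sequence as above. By (18) we may assume the weak limits $\dot A\rightharpoonup g(\tau)$, $\tilde z_+\rightharpoonup z_\infty$ and $\tilde z_-\rightharpoonup0$, the last two in $L^2(d\tau;H^1)$.

Because $\partial_t=\delta\partial_\tau$, the first equation of (12) tends to $\partial(Lz_\infty+gQ)=0$. We have $L\partial_\mu Q=-Q$ and $z_\infty\perp Q'$. Hence $z_\infty=g\,\partial_\mu Q$.

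The function $g$ is fixed by the exact energy balance of the chain. Let $v=p/(ch)$, and let

$$\mathcal H=\tfrac12\|v\|_2^2+\frac{\langle u,\mathcal Cu\rangle}{2c^2}+\frac{2}{3\Omega}\langle u,\Pi u^2\rangle$$

be the rescaled energy. Then $d\mathcal H/d\tau=-2\|\nabla v\|_2^2$. The field $v$ is obtained from $u_\pm$ by the bounded multipliers $\pm\tilde\omega/(c\tilde k)-i\nu\tilde k/(2c)$, which tend to $\pm1$ pointwise.

Let $\tilde v$ and $\mathcal H'[\tilde z]$ be the variations of $v$ and $\mathcal H$ along $\tilde z$. Then

$$\mathcal H'[\tilde z]=2\langle Q,\tilde z_+\rangle+o(1),\qquad\frac{d}{d\tau}\mathcal H'[\tilde z]=-4\langle\nabla v,\nabla\tilde v\rangle+\frac{2\dot A}\Omega\|\nabla v\|_2^2 .$$

By (17), $\nabla v=-\bar Z$ converges strongly to $Q'$ in $L^2(d\tau\,dy)$, while $\nabla\tilde v\rightharpoonup g\,\partial_\mu Q'$. Passing to the limit in the integrated identity gives

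$$\frac d{d\tau}(N_\mu g)=-I_\mu g,\qquad(N_\mu g)(\tau_0)=\lim\langle Q'_{\mu(\tau_0)},f\rangle .$$

By (5), $d\mu/d\tau$ solves the same linear equation. Hence

$$g=-\frac{d\mu}{d\tau}\,\frac{\lim\langle Q'_{\mu(\tau_0)},f\rangle}{I(\mu(\tau_0))}.$$

The sequence $f$ was arbitrary, so (19) shows that

$$\delta\psi(t_0)\to\frac{\mu(\tau_0)-\mu(\tau_1)}{I(\mu(\tau_0))}\,Q'_{\mu(\tau_0)}\qquad\text{in }H^{-2}.\tag{20}$$

**Short waves.** White noise acts on all wave numbers, so we need (20) in $L^2$. The operator $\mathcal C+2q$ in the linearization of (1) is symmetric. Two integrations by parts in time therefore give a reciprocity relation: $\psi(t_1-t)$ is the strain produced by the impulsive stress $\chi$ in the *damped* linearized chain with the time-reversed background $q(t_1-t)$.

After a reflection in space, this background is again a right-moving soliton. Its $\mu$ increases, which Proposition 2 allows. We apply that proposition with $e=\kappa=0$ to the solution with $\bar z=\delta\psi$.

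The initial norm is $O(\delta)$, and $|\langle\bar z,Q'\rangle|\lesssim b$ by (19). Thus $dW/d\tau\lesssim W+Cb^2$, and (14) gives $\|\delta\psi(t_0)\|\lesssim b(t_0)$.

Since $\ell(k)\to\infty$ uniformly in $\varepsilon$, this bound turns (20) into convergence in $L^2$. It also allows dominated convergence in (16), and the result is (6). ∎

## VI. Long-time limit

We return to physical time and evaluate (6). The long-time laws below describe $\mathcal V$ at large $\tau$, with the limit (3) taken first.

### A. $s>7/2$

Let $P$ be the ground state of $(|\partial|^\alpha+1)P=P^2$, and put $N_0=\int P^2$ and $N_1=\int P'^2$. For $1/3<\alpha<2$, this state is even, smooth and unique, and its linearization has one negative eigenvalue and a kernel spanned by $P'$ [12]. The case $\alpha=2$ is classical.

The family $Q_\mu=\mu P(\mu^{1/\alpha}y)$ has $N=\frac12N_0\mu^{2-1/\alpha}$ and $I=N_1\mu^{2+1/\alpha}$. It is a stable branch exactly when $s>7/2$. With $\mu_0=1$, Eq. (5) gives

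$$\mu=\eta^{-\alpha/2},\qquad\eta=1+a_\alpha\nu\varepsilon^2t,\qquad a_\alpha=\frac{2N_1}{(2\alpha-1)N_0}.$$

The integral in (6) is elementary:

$$\mathcal V=\frac{\eta^{3/2}}{a_\alpha N_1}\left[\frac{1-\eta^{-3/2}}3-\frac{2(1-\eta^{-(3+\alpha)/2})}{3+\alpha}+\frac{1-\eta^{-3/2-\alpha}}{3+2\alpha}\right].\tag{21}$$

For large $\eta$ the initial width drops out, and

$$\operatorname{Var}X\simeq K_\alpha\frac{T\,t^{3/2}}{c^4\sqrt\nu},\qquad K_\alpha=\frac{2\sqrt2\,\alpha^2}{3(3+\alpha)(3+2\alpha)\sqrt{(2\alpha-1)N_0N_1}}.\tag{22}$$

By nondegeneracy and uniqueness, $P$ depends continuously on $\alpha$ near $1/2$. Hence $K_\alpha$ diverges like $(s-7/2)^{-1/2}$.

### B. $s=7/2$

In the last row of the table, put $Q=\mu P_\vartheta(\mu^2y)$ with $\vartheta=\mu^3$. Then

$$P_\vartheta=(1+|\partial|^{1/2}-\vartheta\partial^2)^{-1}P_\vartheta^2 .$$

The multiplier converges uniformly as $\vartheta\to0$. The implicit function theorem on even functions therefore continues the ground state $P$ with $\alpha=1/2$ to small $\vartheta$, in every $H^j$ and with the same spectral properties.

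The linearization at $P$ maps $P+2yP'$ to $-P$. Differentiating the equation in $\vartheta$ thus gives

$$dN/d\vartheta\to-\langle P+2yP',P''\rangle=2N_1 .$$

So the branch is stable for small $\mu$, with $N_\mu\simeq6N_1\mu^2$ and $I\simeq N_1\mu^4$. Starting on this part, we find $\mu\simeq6/\tau$ and $\mathcal V\simeq\tau^3/(1080N_1)$. Since $\varepsilon^3=144J_s^2$ and $c\to1$,

$$\operatorname{Var}X\simeq\frac{J_s^2\,\nu T}{60N_1}\,t^3 .\tag{23}$$

### C. $3<s<7/2$

The rescaling $Q=\mu P(\sqrt\mu\,y)$ turns the symbol $\mu+m$ into $1+k^2+\mu^{\alpha/2-1}|k|^\alpha$. Continuation from the KdV soliton thus gives a stable branch at large $\mu$. We show that every stable branch is exhausted in finite time.

Choose $\theta$ with $\max(\alpha,\frac13)<\theta<\frac12$, so that $|k|^\theta\le m(k)$. The profile equation and the Gagliardo–Nirenberg inequality give

$$\langle MQ,Q\rangle\le\int Q^3\lesssim\langle MQ,Q\rangle^{1/(2\theta)}N^{(3-1/\theta)/2}.$$

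Along (5) we have $N\le N(\mu_0)$, and $1/(2\theta)>1$. Hence $\langle MQ,Q\rangle$ is bounded below. Since $\langle MQ,Q\rangle\le I+(2N)^{1-\alpha/2}I^{\alpha/2}$, it follows that $I\ge I_*>0$.

Now $dN/d\tau\le-I_*$, so the end of the branch is reached at a time $\tau_*$ with

$$\tau_*\le N(\mu_0)/I_*,\qquad\mathcal V(\tau)\le\mu_0^2\tau_*/I_*\quad\text{for all }\tau<\tau_* .\tag{24}$$

No long-time power law can develop on such a branch.

## VII. Comparison

For $s=4$ we have $P=2/(1+y^2)$, $N_0=2\pi$, $N_1=\pi$ and $a_1=1$. Then

$$\mathcal V=\frac{\eta^{3/2}-10+15\eta^{-1/2}-6\eta^{-1}}{30\pi},\qquad K_1=\frac1{30\pi}.$$

This is exactly the superdiffusive term of [1], with the soliton velocity replaced by its limit $c$. That prediction is therefore proved in the regime (3). The other term of [1] is of relative order $\delta^2$.

For $s\ge5$ we have $P=\frac32\operatorname{sech}^2(y/2)$, $N_0=6$, $N_1=6/5$ and $a_2=2/15$. Then

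$$K_2=\frac4{63}\sqrt{\frac2{15}}\approx\frac1{43.1},\qquad\frac{K_2}{K_1}=\frac{40\pi}{21}\sqrt{\frac2{15}}\approx2.185 .$$

Reference [2] obtains the constant $1/32$ for sech² solitons in this normalization, which is the origin of the factor of about $\pi$ in [1]. Both calculations include the chain with $J=0$, so they can be compared directly.

The trial function of [2] keeps the area of the soliton fixed, and it broadens three times too fast in the regime (3). The true area is proportional to $\mu^{1-1/\alpha}$, and the balance goes into a shelf behind the pulse. The area is constant only for $s=4$, which explains the success of the ansatz there.

Reference [1] also concludes that algebraic solitons eventually spread less than exponential ones. By (22), this order is reversed when $s$ is close to $7/2$.

## VIII. Conclusions

Equation (6) gives the small-noise position variance on the discrete chain in terms of two integrals over the soliton profile. *The exponent $3/2$ is common to all $s>7/2$.* At weak coupling it changes to $3$ at $s=7/2$, and below this threshold the stable soliton has a finite lifetime.

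The result is of first order in $T$, as in [1], and it is asymptotic in the sense of (3). It does not cover $t\to\infty$ at fixed $\varepsilon$, or the motion after $\tau_*$. Damping weaker than the lattice corrections, as in the simulations of [1], and the narrow solitons found for $s\le7/2$ at strong coupling remain to be treated rigorously.

## Appendix A: The soliton and its shelf

We construct $U$ as the solution of

$$U_t=\partial\big((M+\lambda)U-U^2\big)+\delta U'',\qquad U(0)=Q_{\mu_0}.\tag{A1}$$

The function $\lambda(t)$ only selects a frame. The solution is global and smooth, by parabolic smoothing and the decrease of the $L^2$ norm. We show that a choice $\lambda=\mu+O(\delta)$ gives (9). Equation (A1) then also gives $\|U_t\|_{H^j}\lesssim\delta$. In this appendix $\|\cdot\|$ is the norm of $H^{d/2}$. We put $\gamma=\min(\alpha,1)$.

**Decay.** Let $\mathcal G$ and $\mathcal K_t$ be the kernels of $(M+\mu)^{-1}$ and $e^{t\partial M}$. For $y>0$ write each as $\pi^{-1}\operatorname{Re}\int_0^\infty e^{iky}(\text{symbol})\,dk$. Turn the path to $\arg k=\pi/6$, where $\operatorname{Re}m\ge0$ and $\operatorname{Im}km\ge0$. A constant symbol contributes nothing, so we may subtract the value at $k=0$. We obtain $\mathcal G\in L^1$ and

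$$|\partial^j\mathcal G(\pm y)|\lesssim y^{-1-\gamma-j},\qquad|\mathcal K_t(y)|\lesssim t\,y^{-2-\gamma}\qquad(y\ge1).\tag{A2}$$

Let $\mathcal A$ be the class of functions that are $O(\langle y\rangle^{-1-\gamma})$ and have all derivatives $O(\langle y\rangle^{-2-\gamma})$. By (A2), convolution with $\mathcal G$ preserves $\mathcal A$.

Suppose that $f$ is bounded and $f=\mathcal G*(Vf)+O(\langle y\rangle^{-1-\gamma})$, with $V\to0$ at infinity. Then $f=O(\langle y\rangle^{-1-\gamma})$. To see this, split $V$ into a compactly supported part and a small part, and sum the Neumann series (cf. [16]). Applying this to $Q=\mathcal G*Q^2$ and its derivatives shows that $Q^2\in\mathcal A$, and hence $Q\in\mathcal A$. The same argument covers the $\mu$-derivatives of $Q$.

**The shelf.** Put $S=Q''-\partial_\tau Q\in\mathcal A$ and $R_0=\mathcal G*\int_y^\infty S$. By (5),

$$\langle2QR_0,Q'\rangle=\langle S,Q\rangle=0 .$$

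We may therefore define $R=R_0+L^{-1}(2QR_0)$. This function and its derivatives are bounded, and $\partial LR=-S$. Using $R'=\mathcal G*(2(QR)'-S)$ twice gives $R'\in\mathcal A$. The function $R_\tau$ has the same bounds.

**Free waves.** Let $\mathcal U(t,t')=\exp\big(\partial[(t-t')M+D]\big)$, where $D=\int_{t'}^t\mu\asymp t-t'$. If $f$ is bounded with $f'\in\mathcal A$, then $f_1=\mathcal U(t,t')f$ satisfies

$$\|f_1\|_\infty+\|f_1'\|_{H^j}\lesssim1,\qquad\big\|\partial\big(Q(f_1-f_1(0))\big)\big\|_{H^j}\lesssim\langle D\rangle^{-1-\gamma}.\tag{A3}$$

The bound on $f_1'$ follows from unitarity. Up to a constant, $f=\frac12\operatorname{sgn}*f'$. For the supremum it thus suffices to bound $\int_0^\infty\sin(kx+\phi)\,dk/k$, where $\phi=(t-t')km$ (cf. [17]). On the range $\phi\le1$ we drop $\phi$ at a bounded cost. On each remaining dyadic interval, van der Corput's lemma gives $O(\phi^{-1/2})$, and these terms are summable.

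For the second bound let $D\ge4$ and $i\ge1$. Split $f^{(i)}$ smoothly into a part supported in $|y|\le D/2$ and a part supported in $|y|\ge D/4$. By (A2), the first part contributes $O(D^{-1-\gamma})$ to $f_1^{(i)}$ on $|y|\le D/4$. The second part has $L^2$ norm $O(D^{-1/2-\gamma})$, and its derivative has $L^2$ norm $O(D^{-3/2-\gamma})$. By unitarity and Sobolev's inequality, it also contributes $O(D^{-1-\gamma})$. This settles the region $|y|\le D/4$. Outside it we use $Q\in\mathcal A$ and the first bound.

**Approximate solution.** Define

$$\tilde R=\mathcal U(t,0)R(0)+\delta\int_0^t\mathcal U(t,t')R_\tau\,dt',\qquad r=\delta(R-\tilde R),\qquad U_0=Q+r .$$

Then $r(0)=0$ and $r_t=\partial(M+\mu)r+\delta(S-2(QR)')$. By (A3),

$$\|r\|_\infty+\|r'\|_{H^j}+\|r_t\|_{H^j}\lesssim\delta .$$

The source of $r$ is $O(\delta)$ in $L^1$, so $|\hat r|\lesssim1$. Splitting at $|k|=\delta^{2/3}$ gives $\|r\|_2\lesssim\delta^{1/3}$.

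Insert $U_0$ into (A1) with $\lambda=\mu$. By (A3), the right side minus the left side is

$$2\delta(Q\tilde R)'-(r^2)'+\delta r''=\kappa_0Q'+e,$$

where $\kappa_0=2\delta\tilde R|_{y=0}=O(\delta)$ and $\|e\|_{H^j}\lesssim E(t):=\delta^2+\delta\langle t\rangle^{-1-\gamma}$. Note that $\int_0^{t_1}E\,dt\lesssim\delta$.

**The remainder.** Write $U=U_0+z$, and choose $\lambda=\mu+\kappa$ so that $z\perp Q'$. With $\mathcal L=M+\mu-2U_0$,

$$z_t=\partial(\mathcal Lz-z^2)+\delta z''+\kappa(U_0+z)'+\kappa_0Q'+e .$$

While $\|z\|$ is small, the constraint gives $|\kappa|\lesssim\delta+\|z\|$. By (4) and the embedding $H^{d/2}\subset L^3$, the functional

$$\mathcal W=\langle\mathcal Lz,z\rangle-\tfrac23\int z^3+C_1\mathcal P^2,\qquad\mathcal P=\tfrac12\|U\|_2^2-\tfrac12\|U_0\|_2^2,$$

is equivalent to $\|z\|^2$ for large $C_1$. To differentiate it we use $\partial_t\mathcal L=O(\delta)$ and

$$\begin{aligned}\langle\mathcal Lz-z^2,(U_0+z)'\rangle&=\langle z,\mathcal LU_0'\rangle=O(\delta\|z\|),\\ \langle\mathcal Lz-z^2,Q'\rangle&=O(\delta\|z\|+\|z\|^2),\\ \langle\mathcal Lz-z^2,z''\rangle&\le-c_0\|z'\|^2+C\|z\|^2,\\ |\dot{\mathcal P}|&\lesssim\delta\|z\|+\delta\|z'\|_2^2+E .\end{aligned}$$

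The result is $\dot{\mathcal W}+c_0\delta\|z'\|^2\lesssim\delta\mathcal W+E\sqrt{\mathcal W}$. Since $z(0)=0$, Gronwall's inequality and continuity give $\|z\|\lesssim\delta$ and $\int\|z'\|^2dt\lesssim\delta$. In particular $\int\delta^{-1}\|z\|_\infty^2dt\lesssim1$.

For higher derivatives put $z_j=(\partial L)^jz$ and $n=j(1+d)+d/2$. By ellipticity, $\langle Lz_j,z_j\rangle\ge c_0\|z\|_{H^n}^2-C\|z\|_2^2$. The operator $(\partial L)^j$ commutes with $\partial L$ and annihilates $Q'$. Its commutator with $\partial^2$ is of lower order than its product with $\partial^2$. The remaining terms of the equation are $\partial[(\kappa-2r-z)z]+\kappa r'+e$. Absorbing one derivative into the viscous term, we find

$$\frac d{dt}\langle Lz_j,z_j\rangle\lesssim\big(\delta+\delta^{-1}\|z\|_\infty^2\big)\|z\|_{H^n}^2+E\|z\|_{H^n}.$$

Hence $\|z\|_{H^n}\lesssim\delta$ for every $j$, which proves (9). ∎

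## Appendix B: Proof of Proposition 2

Left-moving waves couple to the soliton with strength of order one, but they cross it quickly. We first build an operator that expresses this.

Their phase is $\Phi(k)=k(2\Omega+\mu-m_\varepsilon)$, which we continue with constant slope outside the zone. The function $\tilde\omega$ increases on $[0,\pi]$, because $\nu\le1/2$ and $\sum_jj^{1-s}\sin jk\ge0$ there. Together with (2), this gives

$$\Phi'\ge\Omega,\qquad\Phi'(0)=2\Omega+\mu,\qquad|\Phi'(k)-\Phi'(k')|\lesssim\Omega\rho\big(|k-k'|^\gamma+|k-k'|\big).$$

Let $\Psi$ be the symmetric operator with the Fourier kernel

$$\text{p.v.}\ \frac{e^{-|k-k'|}}{2i\delta\,[\Phi(k)-\Phi(k')]} .$$

Multiplication by $w^2$ has the kernel $\frac12e^{-|k-k'|}$, so $[i\Phi,\Psi]=w^2/\delta$ exactly.

Replace $\Phi(k)-\Phi(k')$ by $\Phi'(k')(k-k')$ and bound the difference by Schur's test. This gives

$$\delta\Omega\Psi=\arctan(y)\,\frac{\Omega}{\Phi'(-i\partial)}+O(\rho)$$

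on $L^2$ and on $H^1$. Since $\delta\Omega\to\infty$, the norm of $\Psi$ is $o(1)$ on both spaces. The same argument applies to $\partial_\mu\Psi$. Since $|\Omega/\Phi'-\frac12|\lesssim\rho\langle k\rangle$, we also have

$$\|w\Psi\beta\|_2\le o(1)\big(\|w\beta\|_2+\rho\|\beta\|_{H^1}\big).\tag{B1}$$

With $\beta=\Lambda z_-$, define

$$W=\langle L_\varepsilon z_+,z_+\rangle+C_1\langle z_+,Q\rangle^2+C_2\|\beta\|_2^2+C_3\langle\Psi\beta,\beta\rangle .$$

Inequality (4) holds uniformly for $L_\varepsilon$, with $c_0\|f\|^2$ on the right. Otherwise there would be a normalized sequence, asymptotically orthogonal to $Q$ and $Q'$, with $\limsup\langle L_\varepsilon f,f\rangle\le0$. The potential term is compact, so Fatou's lemma and (4) force the weak limit to vanish. Then $\langle L_\varepsilon f,f\rangle\gtrsim1$, a contradiction. This proves (14) for large $C_1$, $C_2$ and any fixed $C_3$.

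Commuting $y$ with $\Lambda^{\pm1}$, and using (8) and $Q\in\mathcal A$, gives

$$\|Qz_-\|\lesssim\|w\beta\|_2,\qquad\|w^{-1}\Lambda\partial(Q\bar z)\|_2\lesssim\|z\|_* .\tag{B2}$$

We now differentiate the first three terms of $W$. The skew terms drop out. We have $\langle L_\varepsilon z_+,Q'\rangle=O(\rho\|z\|)$ and $\langle Q,Q'\rangle=0$. By interpolation,

$$\langle L_\varepsilon z_+,\nabla^2z_+\rangle\le-c_0\|\partial z_+\|^2+C\|z_+\|^2 .$$

The coupling terms are bounded by (B2). The derivative of these three terms is thus at most

$$-c_0\delta\|z\|_*^2+C\big[\delta\|z\|^2+(\|w\beta\|_2+\|F\|)\|z\|_*+(\|e\|+\rho|\kappa|)\|z\|\big].$$

By the commutator identity, (B1) and (B2), the derivative of $\langle\Psi\beta,\beta\rangle$ is at most

$$-\delta^{-1}\|w\beta\|_2^2+o(1)\big[\delta\|z\|_*^2+(\|w\beta\|_2+\|F\|)\|z\|_*+\|e\|\|z\|\big].$$

For large $C_3$, the two negative terms absorb $C\|w\beta\|_2\|z\|_*$. Inserting (13) gives (15). ∎

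## Appendix C: Proof of Proposition 1

Let $U$ and $\lambda$ be as in Appendix A, and put $B=-Q^2/(2\Omega)$. Let $\tilde Q$ be the even solution of

$$L\tilde Q=-(M_\varepsilon-M)Q+(G-1)Q^2+2QB .$$

Both $\tilde Q$ and $\partial_\mu\tilde Q$ are $O(\rho)$ in every $H^j$. Define

$$U_+=U+\tilde Q,\qquad U_-=-(2\Omega+\mu-M_\varepsilon)^{-1}G(U_++B)^2 .$$

These functions are bounded in every $H^j$. Cutting them to the zone and inserting $\Pi$ therefore causes errors smaller than any power of $\varepsilon$. By (9), $U_-=B+O(\rho\delta)$.

In the frame of velocity $\Omega+\lambda$, the pair $U_\pm$ solves (7) with $\sigma=0$ up to $O(\rho\delta)$. In the equation for $u_+$, the leading terms cancel by (A1), and the terms of order $\rho$ cancel by the choice of $\tilde Q$. Each remaining term has one factor $\rho$ and a further factor $\rho$, $\delta$, $\|U-Q\|_\infty$ or $\|\partial(U-Q)\|_{H^j}$. In the equation for $u_-$, the residual is

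$$\partial_tU_--(\lambda-\mu)\partial U_--\delta\nabla^2U_--\partial G\big[(U_++U_-)^2-(U_++B)^2\big]=O(\rho\delta).$$

Now view the exact solution in a frame of velocity $\Omega+\lambda+\kappa$, chosen so that $z_\pm=u_\pm-U_\pm$ obeys $z_+\perp Q'$. The initial data give $\|z(0)\|\lesssim\rho$.

Suppose that $\|z\|\le\sqrt{\rho\delta}$, which is $o(\delta)$. The constraint then gives $|\kappa|\lesssim\|z\|+\rho\delta$. Apply (11) to the mean of $u$ and $U_++U_-$. It shows that $z$ solves (12) and (13), with $\|e\|\lesssim\rho\delta+\delta|\kappa|$. Proposition 2 and Gronwall's inequality give

$$\sup_t\|z\|^2+\int\|z\|_*^2\,d\tau\lesssim\rho^2 .$$

Since $\rho\ll\sqrt{\rho\delta}$, the assumed bound persists up to $t_1$. This proves (10). ∎
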